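\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
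\newcommand{\df}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\wf}{\mathfrak{w}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\hgt}{\mathrm{ht}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}
\title[The converse theorem for unitary Borcherds products]{The Converse Theorem for Unitary Borcherds Products of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider meromorphic modular forms for congruence subgroups of $\Ug(n,1)$ over an imaginary quadratic field, with $n \ge 2$. We prove that if the zeros and poles of such a form lie on rational hyperplanes, then some power of it is a Borcherds product. No condition is imposed on the field, the lattice or the level.
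\end{abstract}
\maketitle

\section{Introduction}

Let $E \subset \Cb$ be an imaginary quadratic field with ring of integers $\Oc$, and let $L$ be an even $\Oc$-lattice in a hermitian space $V$ of signature $(n,1)$ with $n \ge 2$.
Each $x \in V$ of positive norm cuts out a rational hyperplane $x^\perp$ in the complex ball attached to $V$. The sum of these hyperplanes over the vectors of norm $m$ in a coset $\mu \in L^\vee/L$ is the Heegner divisor $Z(m,\mu)$.
By restricting the products of Borcherds \cite{Bo98} from $\mathrm{O}(2n,2)$, Hofmann \cite{Ho14} attached to a weakly holomorphic form of weight $1-n$ a meromorphic modular form on the ball, whose divisor is a combination of the $Z(m,\mu)$ (see \S\ref{subsec:products}).
The converse problem, raised for orthogonal groups in \cite[Problem 16.10]{Bo98}, asks whether every modular form with such a divisor arises in this way.
We treat it here for all hermitian lattices. Modular forms are always allowed to be meromorphic and to carry a unitary character.

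For a prime $p$, let $h_p$ be the order in the class group of $E$ of a prime ideal above $p$.
Call $p$ \emph{exceptional} for $L$ if
\begin{equation}
\label{eq:exceptional}
p \text{ splits in } E, \qquad \dim_{\mathbb{F}_p} (L^\vee/L) \otimes \mathbb{F}_p \ge 2n, \qquad L \not\subset p^{h_p - 1} L^\vee .
\end{equation}
Let $N_L$ be the product of the numbers $p^{\lfloor h_p/2 \rfloor}$ over the finitely many exceptional primes.
Then $N_L = 1$ for every $L$ when $E$ has class number one. For any $E$, we have $N_L = 1$ when $L$ is maximal, is self-dual for the hermitian form, or splits a unimodular hyperbolic plane.

\begin{thm}
\label{thm:main}
Let $n \ge 2$, and let $F$ be a modular form for a subgroup $\Gamma \subset \Ug(L)$ of finite index.
\begin{enumerate}[(i)]
\item If the divisor of $F$ is a rational linear combination of the Heegner divisors of $L$, then a positive power of $F$ is a constant multiple of a Borcherds product for the lattice $N_L L$.
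\item If $\Gamma$ is a congruence subgroup and the divisor of $F$ is supported on rational hyperplanes, then a positive power of $F$ is a constant multiple of a Borcherds product for $NL$, for some $N \ge 1$.
\end{enumerate}
\end{thm}

The proof also determines the relations among the classes of Heegner divisors.
Let $\Sc_L$ be the space of cusp forms of weight $n+1$ for the Weil representation of $L$. Let $\Sc_L^+ \subset \Sc_L$ consist of the forms whose coefficients satisfy every linear relation that holds among the $Z(m,\mu)$ as divisors.

\begin{cor}
\label{cor:pic}
Let $\Gamma \subset \Ug(L)$ be a neat subgroup of finite index acting trivially on $L^\vee/L$, and $X$ the ball quotient. Let $\Pic^{\mathrm{sp}} \subset \Pic(X) \otimes \Qb$ be spanned by the $Z(m,\mu)$ and the bundle $\Lc$ of modular forms of weight one.
\begin{enumerate}[(i)]
\item The map $\Pic^{\mathrm{sp}} \to H^2(X,\Qb)$ is injective.
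\item If $N_L = 1$, then $\dim \Pic^{\mathrm{sp}} = 1 + \dim \Sc_L^+$.
\item If $L$ has an orthogonal summand $H$ of rank two with $H^\vee = H$, then $\Sc_L^+$ is the space of $\Oc^\times$-invariant forms in $\Sc_L$.
\end{enumerate}
\end{cor}

\begin{rmk}
Taking a power of $F$ amounts to allowing inputs with rational coefficients. Roots of Borcherds products do occur as modular forms on the ball \cite[\S 2.5]{WW21}.
The theorem also shows that the character of $F$ has finite order, which is not automatic because $\Gamma$ can have infinite abelianization.
When $L$ has an exceptional prime, we do not know whether the passage to a sublattice in Theorem \ref{thm:main}(i) is necessary.
\end{rmk}

As an example, take $E = \Qb(\sqrt{-7})$ with different $\df$, and $L = \Oc \oplus H$ with $H$ a unimodular hyperbolic plane.
The theta series $g = \sum_{x \in \df^{-1}} x^2 q^{\Nm(x)} \ef_x$ lies in $\Sc_L = \Sc_L^+$, and its coefficient of index $(1,0)$ is $2$.
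Hence no nonzero multiple of $Z(1,0)$ is the divisor of a modular form, for any subgroup of finite index and any unitary character.
The exponents of $g$ are norms from $E$. By Lemma \ref{lemma:unfold} below, this obstruction is therefore detected only by noncompact special curves.

Our method is to restrict $F$ to the hyperplane orthogonal to each positive line $\ell \subset V$, and to compare the weight of the restriction with its divisor.
This comparison is encoded in a modular form $\Theta_\ell$ of weight $n+1$, which is essentially the product of an Eisenstein series and the weight one theta series of $\ell$. By unfolding, the Petersson product of a cusp form $g$ with $\Theta_\ell$ is a constant multiple of the Abel sum
$$
\sum_{x \in \ell \cap L^\vee,\ x \neq 0} a_g(Q(x), x)\, Q(x)^{-n}.
$$
It remains to show that these sums cannot all vanish for a nonzero $g \in \Sc_L^+$.
We remove all but finitely many primes by M\"obius inversion. What is left is an infinite linear relation among Heegner divisors, which we truncate to finite relations and pair with $g$.
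The case $n = 2$ of Picard modular surfaces is both the base of an induction and the most delicate one, since the cusps contribute and the sum is at the edge of convergence.

For orthogonal groups, converse theorems under hypotheses on the lattice were proved by Bruinier \cite{Br02, Br14}, Bruinier and Funke \cite{BF10} and Metzler \cite{Me25}, among others, by way of the injectivity of the Kudla--Millson lift.
These results do not apply to the ball, where one does not know beforehand that $F$ extends to the orthogonal domain.
For unitary groups, Hofmann \cite{Ho19} studied the local problem at a cusp. Recently Yao \cite{Ya26} studied the injectivity of the unitary Kudla--Millson lift and deduced a converse theorem from it, and we claim no novelty for the cases covered there.
The point of Theorem \ref{thm:main} is that the lattice and the level are arbitrary. In this generality the lift is not injective on $\Sc_L$, or even on its $\Oc^\times$-invariant part, since it kills the orthogonal complement of $\Sc_L^+$ (see Example \ref{exmp:old}). Our argument does not use the lift.

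Several ingredients come from earlier work. The space $\Sc_L^+$ is the analogue of one introduced by Bruinier, who also played its defining relations against bounds for Fourier coefficients in the case of prime level \cite{Br14}.
Intersection numbers of special curves on quotients of the $2$-ball were related to modular forms by Kudla \cite{Ku78} and, with the contribution of the cusps, by Cogdell \cite{Co85}. Proposition \ref{prop:curve} is a variant of their results, which we prove directly at arbitrary level.

We fix notation in \S\ref{sec:setup}. In \S\ref{sec:calculations} we carry out the restriction to curves and analyze the sums above. Theorem \ref{thm:main} and Corollary \ref{cor:pic} are deduced in \S\ref{sec:proof}.

\section{Setup.}
\label{sec:setup}

\subsection{Hermitian Lattices and Heegner Divisors.}
The definitions in this subsection and the next will also be used in signature $(1,1)$.
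The hermitian form $\langle\, ,\rangle$ on $V$ is linear in the first variable. Put $Q(x) := \langle x,x \rangle$ and $(x,y) := \tr_{E/\Qb} \langle x,y \rangle$.
The lattice $L$ is even if $Q(L) \subset \Zb$, and $L^\vee$ denotes its dual with respect to $(\, ,)$.
The level $M$ of $L$ is the least positive integer with $M Q(L^\vee) \subset \Zb$. It satisfies $M L^\vee \subset L$.
By a \emph{line} we mean a positive definite $E$-subspace $\ell \subset V$ of dimension one.

For $m \in \Qb_{>0}$, let $\Omega_m$ be the quadric $Q = m$ over $\Qb$.
Since $Q$ is indefinite in at least four variables, $\Omega_m(\Qb)$ is nonempty and dense in $\Omega_m(\Af)$ \cite[Ch.~9]{Ca78}.
Likewise $\SU(V)(\Qb)$ is dense in $\SU(V)(\Af)$ \cite[Theorem 7.12]{PR94}. We refer to both facts as strong approximation.

The ball $\Bb = \Bb_V$ is the quotient by $\Cb^\times$ of the cone $\{z \in V \otimes_\Qb \Rb : Q(z) < 0\}$.
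A \emph{modular form of weight} $\kappa \in \Zb$ is a nonzero meromorphic function $F$ on this cone, homogeneous of degree $-\kappa$, such that $|F|$ is invariant under a subgroup $\Gamma \subset \Ug(L)$ of finite index.

Let $I_L$ be the set of pairs $(m,\mu)$ with $\mu \in L^\vee/L$ and $0 < m \in Q(\mu) + \Zb$. Let $\Pc_L$ be the space of finitely supported functions $c \colon I_L \to \Qb$.
We write $c(x) := c(Q(x), x + L)$ if $x \in L^\vee$ and $Q(x) > 0$, and $c(x) := 0$ for all other $x \in V$. Define the locally finite divisors
$$
Z(m,\mu) := \sum_{x \in \mu,\ Q(x) = m} x^\perp, \qquad
Z(c) := \sum_{(m,\mu) \in I_L} c(m,\mu) Z(m,\mu) = \sum_{x} c(x)\, x^\perp .
$$
We call $c$ a \emph{relation} if $Z(c) = 0$.

\subsection{Vector-Valued Modular Forms.}
Let $\rho_L$ be the Weil representation of $\SL_2(\Zb)$ on $\Cb[L^\vee/L]$, normalized as in \cite[\S 2.1]{Br14}, and let $\ef_\mu$ be the standard basis. It is trivial on $\Gamma(M)$.
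Write $q = e^{2\pi i \tau}$, $v = \Im(\tau)$ and $D = q \frac{d}{dq}$.
Let $\Mc_L \supset \Sc_L$ be the spaces of holomorphic modular forms and cusp forms of weight $n+1$ for $\rho_L$.
For a series $g = \sum a_g(m,\mu) q^m \ef_\mu$ and $c \in \Pc_L$, put
$$
\{c, g\} := \sum_{(m,\mu) \in I_L} c(m,\mu)\, a_g(m,\mu).
$$
The constant term of $g$ does not enter. Forms in $\Mc_L$ are symmetric, that is, $a_g(m,\mu) = a_g(m,-\mu)$. We set
$$
\Sc_L^+ := \{ g \in \Sc_L : \{c,g\} = 0 \text{ for every relation } c \}.
$$
Relations are defined by linear equations with integer coefficients, so forms in $\Sc_L^+$ are also annihilated by complex-valued relations.

If $g \in \Sc_L$, its components $g_\mu(M\tau)$ are cusp forms on $\Gamma_1(M^2)$. Hence
\begin{equation}
\label{eq:newforms}
a_g(m,\mu) = \sum_{\varphi} \sum_{d \mid M^2} \gamma_{\mu,\varphi,d}\; a_\varphi(Mm/d)
\end{equation}
with constants $\gamma_{\mu,\varphi,d}$ and finitely many normalized newforms $\varphi$ of weight $n+1$. Here $a_\varphi$ vanishes at non-integers.
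With $\sigma_0$ the number of divisors, Deligne's theorem \cite{De74} gives
\begin{equation}
\label{eq:deligne}
|a_\varphi(r)| \le \sigma_0(r)\, r^{n/2}, \qquad a_g(m,\mu) \ll_g \sigma_0(Mm)\, m^{n/2}.
\end{equation}

\begin{exmp}
\label{exmp:old}
Let $p$ be a prime and $0 \neq g \in \Sc_L$. Then $g' = \sum_{\mu \in L^\vee/pL} g_{\mu + L} \ef_\mu$ lies in $\Sc_{pL}$ by \cite[Proposition 3.1]{Br14}, and it is $\Oc^\times$-invariant if $g$ is.
For $(m,\mu) \in I_L$, the Heegner divisors of $pL$ satisfy $Z(p^2 m, p\mu) = \sum_{\mu'} Z(m,\mu')$, where $\mu'$ runs over the cosets of $pL$ in $\mu$.
If $g'$ were in $\Sc_{pL}^+$, we would get $a_g(p^2m, p\mu) = p^{2n+2} a_g(m,\mu)$ for all $(m,\mu)$, which contradicts \eqref{eq:deligne}. So $g' \notin \Sc_{pL}^+$.
\end{exmp}

\subsection{Borcherds Products.}
\label{subsec:products}
From now on $n \ge 2$. Let $\Mc_L^!$ be the space of weakly holomorphic modular forms of weight $1-n$ for the dual of $\rho_L$.
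For $f \in \Mc_L^!$ and $m \ge 0$, let $c_f(m,\mu)$ be the coefficient of $q^{-m} \ef_\mu$ in $f$. We also write $c_f$ for the restriction of this function to $I_L$.

\begin{thm}[{\cite[Theorem 13.3]{Bo98}, \cite[Theorem 8.1]{Ho14}}]
\label{thm:product}
Let $f \in \Mc_L^!$, and suppose that $c_f(m,\mu) \in 2\Zb$ for all $m \ge 0$. Then there is a modular form $\Psi(f)$ of weight $c_f(0,0)/2$ with divisor $\frac12 Z(c_f)$. It transforms with a character of finite order under the subgroup of $\Ug(L)$ acting trivially on $L^\vee/L$.
\end{thm}

The form $\Psi(f)$ constructed there is the \emph{Borcherds product} of $f$ for the lattice $L$. The possible inputs are described by Serre duality.

\begin{thm}[{\cite[Theorem 3.1]{Bo99}, \cite[Theorem 1.17]{Br02}, \cite{Mc03}}]
\label{thm:duality}
The spaces $\Sc_L$ and $\Mc_L^!$ have bases with rational coefficients.
\begin{enumerate}[(i)]
\item A symmetric $c \in \Pc_L$ equals $c_f$ for some $f \in \Mc_L^!$ with rational coefficients if and only if $\{c,g\} = 0$ for all $g \in \Sc_L$.
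\item A symmetric formal series $\sum a(m,\mu) q^m \ef_\mu$, with $0 \le m \in Q(\mu) + \Zb$, lies in $\Mc_L$ if and only if $\sum_{m \ge 0,\, \mu} c_f(m,\mu) a(m,\mu) = 0$ for all $f \in \Mc_L^!$.
\end{enumerate}
\end{thm}

\subsection{Eisenstein Series and Theta Series.}
For an even lattice $K$ of signature $(k-1,1)$ with $k \ge 2$, let
$$
\Ec_K(\tau,s) := \sum_{\gamma \in \Gamma_\infty \backslash \SL_2(\Zb)} (v^s \ef_0)|_k \gamma, \qquad k + 2s > 2 .
$$
Here the slash operator includes $\rho_K$, and $\Gamma_\infty$ is the group of upper triangular matrices.
If $k \ge 3$, then $\Ec_K := \Ec_K(\cdot,0)$ lies in $\Mc_K$, has constant term $\ef_0$, and is orthogonal to $\Sc_K$.

If $k = 2$, the Fourier expansion \cite[\S 3]{BK03} (see also \cite{Wi17}) shows that $\Ec_K(\tau,s)$ tends to $\Ec_K(\tau) + \wf/v$ as $s \to 0^+$, and is uniformly $O(v)$ on the standard fundamental domain. Here $\wf$ is a constant vector and
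\begin{equation}
\label{eq:E2}
\Ec_K := \ef_0 + C_K \sum_{(m,\nu) \in I_K} m \prod_p \delta_p(m,\nu)\; q^m \ef_\nu ,
\end{equation}
with a constant $C_K \neq 0$ and the local densities
$$
\delta_p(m,\nu) := \lim_{j \to \infty} p^{-3j}\, \# \{ x \in K/p^j K : Q(x + \nu) \equiv m \bmod p^j \}.
$$
The product converges absolutely, since almost all factors equal $1 - p^{-2}$. Applying the lowering operator to $\Ec_K + \wf/v$ shows that $\wf$ is invariant under $\rho_K$.

Now let $\ell$ be a line and $K := L \cap \ell^\perp$, which has signature $(n-1,1)$. Write $x \in L^\vee$ as $x_\ell + x'$ with $x_\ell \in \ell$ and $x' \in K^\vee$. For a function $G$ with values in $\Cb[K^\vee/K]$, put
$$
\theta_\ell * G := \sum_{x \in L^\vee/K} q^{Q(x_\ell)}\, G_{x' + K}\, \ef_{x + L}, \qquad
\theta_\ell := \theta_\ell * \ef_0 = \sum_{x \in \ell \cap L^\vee} q^{Q(x)} \ef_{x+L}.
$$
Thus $\theta_\ell * G$ is obtained by tensoring $G$ with the weight one theta series of $L \cap \ell$, and then applying the trace map for the sublattice $(L \cap \ell) \oplus K \subset L$. The trace map intertwines the Weil representations \cite[\S 3]{Br14}, so
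\begin{equation}
\label{eq:equivariance}
(\theta_\ell * G)|_{n+1} \gamma = \theta_\ell * (G|_n \gamma), \qquad \gamma \in \SL_2(\Zb).
\end{equation}
We define
$$
\Theta_\ell :=
\begin{cases}
\theta_\ell * \Ec_K, & n \ge 3, \\
\theta_\ell * \Ec_K + 4\pi D(\theta_\ell * \wf), & n = 2.
\end{cases}
$$
For $g \in \Sc_L$, put $\alpha_g(x) := a_g(Q(x), x + L)\, Q(x)^{-n}$ if $x \in L^\vee$ and $Q(x) > 0$, and $\alpha_g(x) := 0$ for all other $x \in V$.

\begin{lemma}
\label{lemma:unfold}
The form $\Theta_\ell$ lies in $\Mc_L$ and has constant term $\ef_0$. For $g \in \Sc_L$, the limit
$$
\Pi_g(\ell) := \lim_{s \to 0^+} \sum_{x \in \ell,\ x \neq 0} \alpha_g(x)\, Q(x)^{-s}
$$
exists, and $\langle g, \Theta_\ell \rangle_{\Pet} = \Gamma(n) (4\pi)^{-n}\, \Pi_g(\ell)$.
\end{lemma}

\begin{proof}
For $n \ge 3$, modularity follows from \eqref{eq:equivariance}. For $n = 2$, the function $\theta_\ell * \wf$ is a holomorphic modular form of weight one, and
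$$
\Theta_\ell = \theta_\ell * (\Ec_K + \wf/v) + 4\pi \Big( D - \frac{1}{4\pi v} \Big) (\theta_\ell * \wf).
$$
The last term is in the image of the Maass raising operator. So it has weight $3$, and it is orthogonal to holomorphic cusp forms by Stokes' theorem.
In both cases $\langle g, \Theta_\ell \rangle_{\Pet}$ is the limit of $\langle g, \theta_\ell * \Ec_K(\cdot,s) \rangle_{\Pet}$ as $s \to 0^+$.
By \eqref{eq:equivariance}, we have $\theta_\ell * \Ec_K(\cdot,s) = \sum_\gamma (v^s \theta_\ell)|_{n+1} \gamma$. Rankin's unfolding gives
$$
\langle g, \theta_\ell * \Ec_K(\cdot,s) \rangle_{\Pet} = \frac{\Gamma(n+s)}{(4\pi)^{n+s}} \sum_{x \in \ell,\ x \neq 0} \alpha_g(x)\, Q(x)^{-s},
$$
and the sum converges absolutely for $s > 0$ by \eqref{eq:deligne}.
\end{proof}

\subsection{Regular Primes.}
Write $L_p = L \otimes \Zb_p$. A vector of $L_p^\vee$ is \emph{primitive} if it does not lie in $\pf L_p^\vee$ for any prime ideal $\pf \mid p$.
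We call $p$ \emph{regular} if every coset $\mu \in L_p^\vee/L_p$ contains a primitive vector of norm $m$ for every $m \in Q(\mu) + \Zb_p$.

\begin{lemma}
\label{lemma:regular}
The prime $p$ is regular in each of the following cases:
\begin{enumerate}[(i)]
\item $p$ is unramified in $E$ and $L_p$ has a unimodular orthogonal summand of rank two;
\item $p\Oc = \pf^2$ and $L_p \not\subset \pf L_p^\vee$.
\end{enumerate}
In particular, almost all primes are regular. If $p$ is neither regular nor exceptional, or if $p$ is inert, then
\begin{equation}
\label{eq:deep}
L_p \subset \pf^{h_p - 1} L_p^\vee \quad \text{for all } \pf \mid p .
\end{equation}
\end{lemma}

\begin{proof}
In case (i), the summand has a basis of isotropic vectors $e, e'$ with $\langle e,e' \rangle = 1$, and $\mu$ has a representative $y$ orthogonal to both. Take the vector $e + \beta e' + y$, where $\beta \in \Oc_p$ has trace $m - Q(y)$.

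In case (ii), the coset $\mu$ contains a primitive vector $y$, because we may add an element of $L_p \setminus \pf L_p^\vee$.
If $(y, \pf L_p)$ were contained in $p\Zb_p$, then $y$ would lie in $\pf L_p^\vee$. So there is $y' \in \pf L_p$ with $(y,y') \in \Zb_p^\times$, and it satisfies $Q(y') \in p\Zb_p$.
The vectors $y + ty'$ with $t \in \Zb_p$ are primitive. By Hensel's lemma, their norms $Q(y) + t(y,y') + t^2 Q(y')$ fill $Q(y) + \Zb_p$.

Condition \eqref{eq:deep} is trivial for inert $p$, where $h_p = 1$. For a ramified prime that is not regular, it follows from (ii) and $h_p \le 2$.
For split $p$, the lattice $L_p$ has an orthogonal basis, and $\dim_{\mathbb{F}_p} (L^\vee/L) \otimes \mathbb{F}_p$ is twice the number of basis vectors whose norm is not a unit. If $p$ is not regular, this dimension is at least $2n$ by (i). Then \eqref{eq:deep} holds unless $p$ satisfies \eqref{eq:exceptional}.
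\end{proof}

\begin{lemma}
\label{lemma:move}
Let $\ell$ be a line, and $\gf \subset \Oc$ an ideal whose norm is divisible only by regular primes. There are a line $\ell_1$ and an isometry $\iota \colon \ell \to \ell_1$ which maps $\ell \cap \gf L^\vee$ onto $\ell_1 \cap L^\vee$ and satisfies $\iota(y) \equiv y \bmod L$ for all $y \in \ell \cap \gf L^\vee$.
\end{lemma}

\begin{proof}
Fix $0 \neq x \in \ell$ and put $m = Q(x)$. Choose $\beta_p \in E_p^\times$, equal to $1$ for almost all $p$, such that $\beta_p x$ generates the $\Oc_p$-module $(\ell \cap \gf L^\vee)_p$.
Let $X_p$ be the open set of all $x_p \in \Omega_m(\Qb_p)$ for which $\beta_p x_p$ lies in $\beta_p x + L_p$ and is primitive.
It contains $x$ if $p \nmid \Nm(\gf)$, and it is nonempty by regularity if $p \mid \Nm(\gf)$.
For almost all $p$ it equals $\Omega_m(\Qb_p) \cap L_p$, since a vector of unit norm in $L_p = L_p^\vee$ is primitive.
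By strong approximation there is $x_1 \in \Omega_m(\Qb)$ lying in every $X_p$. Take $\ell_1 = E x_1$ and $\iota(\beta x) = \beta x_1$.
\end{proof}

\section{Calculations}
\label{sec:calculations}

\subsection{Restriction to a Hyperplane.}
\label{subsec:restriction}
Let $F$ be a modular form of weight $\kappa$ with divisor $Z(c)$, where $c \in \Pc_L$. Let $\ell = E\lambda$ be a line and $K = L \cap \ell^\perp$.
The order of $F$ along $\ell^\perp$ is $r = \{c, \theta_\ell\}$. As in the quasi-pullback of Borcherds products (cf.\ \cite{Ma19}), let $F_\ell$ be the restriction of $F(z) \langle z,\lambda \rangle^{-r}$ to $\ell^\perp$.

Locally, $F$ is a unit times a product of integral powers of linear forms $\langle z,x \rangle$. If $x \notin \ell$, the hyperplane $x^\perp$ meets the ball of $\ell^\perp$ in $(x')^\perp$ when $Q(x') > 0$, and misses it otherwise.
The elements of $\Gamma$ that fix $\lambda$ form a subgroup of finite index in $\Ug(K)$.
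It follows that $F_\ell$ is a modular form for $K$, with
\begin{equation}
\label{eq:restriction}
\text{weight } \ \kappa + \{c,\theta_\ell\} \quad \text{and divisor } \ Z(c_\ell),
\end{equation}
where $c_\ell \in \Pc_K$ is given by
$$
c_\ell(m,\nu) := \sum_{x \in L^\vee/K,\ x' \in \nu} c(m + Q(x_\ell), x + L).
$$
If $G$ is a $q$-series for $K$ with constant term $\ef_0$ and no negative exponents, the definitions give
\begin{equation}
\label{eq:adjoint}
\{c, \theta_\ell * G\} = \{c,\theta_\ell\} + \{c_\ell, G\}.
\end{equation}

\subsection{Curves on Picard Modular Surfaces.}
In this subsection $n = 2$. Fix a line $\ell$, and put $W = \ell^\perp$ and $K = L \cap W$. We let $\SU(W)$ act trivially on $\ell$.
Choose a compact open subgroup $\Kc \subset \SU(W)(\Af)$ which preserves $L$, acts trivially on $L^\vee/L$ and $K^\vee/K$, and is so small that $\Gamma_0 := \SU(W)(\Qb) \cap \Kc$ is neat.
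The curve $C := \Gamma_0 \backslash \Bb_W$ has finite area. It is compact if and only if $W$ is anisotropic.
We count the zeros of $F_\ell$ first in the interior of $C$ and then at the cusps.

\begin{lemma}
\label{lemma:degree}
There is a constant $b_0$ such that the degree of $Z(m,\nu)$ on $C$ equals $b_0\, a_{\Ec_K}(m,\nu)$ for all $(m,\nu) \in I_K$.
\end{lemma}

\begin{proof}
This is a case of Siegel's mass formula. Let $\Omega_m \subset W$ be the quadric and fix $x_0 \in \Omega_m(\Qb)$.
By Witt's theorem, $h \mapsto h x_0$ is an isomorphism $\SU(W) \to \Omega_m$.
Since $\Gamma_0$ acts freely on $\Bb_W$, the degree is the number of $\Gamma_0$-orbits on $\Omega_m(\Qb) \cap \nu$.
By strong approximation, this is the number of cosets $\Kc h$ in the set
$$
X := \{ h \in \SU(W)(\Af) : h x_0 \in \nu + K \otimes \widehat{\Zb} \}.
$$

Let $\eta_m = dx/dQ$ be the gauge form on $\Omega_m$ defined by a $\Zb$-basis of $K$. Then $\delta_p(m,\nu)$ is the $|\eta_m|_p$-volume of $\Omega_m(\Qb_p) \cap (\nu + K_p)$.
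The pullback of $\eta_m$ to $\SU(W)$ is bi-invariant. It is therefore unchanged when $x_0$ moves in $\Omega_m(\Rb)$, and it is multiplied by $t^2$ when $x_0$ is multiplied by $t \in \Rb_{>0}$.
So it equals $m \eta$, where $\eta$ is a rational invariant form independent of $m$.
The product formula now gives $\mathrm{vol}_\eta(X) = m \prod_p \delta_p(m,\nu)$. Divide by $\mathrm{vol}_\eta(\Kc)$ and compare with \eqref{eq:E2}.
\end{proof}

Let $e \in W$ be a nonzero isotropic vector, and write $L \cap Ee = \af e$. Put
$$
\vartheta_e := \sum_{x \in (L^\vee \cap e^\perp)/\af e} q^{Q(x)} \ef_{x + L}.
$$
Each nonzero component of $\vartheta_e$ is the theta series of a coset of the positive definite binary lattice $(L \cap e^\perp)/\af e$, so it is a modular form of weight one.
Choose an isotropic $e' \in W \otimes \Rb$ with $\langle e,e' \rangle = i/2$, and $\lambda_1 \in \ell \otimes \Rb$ with $Q(\lambda_1) = 1$. We use the coordinates
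$$
z = \zeta e + e' + w \lambda_1, \qquad Q(z) = |w|^2 - \Im(\zeta),
$$
in which $\Bb_W$ is the upper half-plane $w = 0$.

\begin{lemma}
\label{lemma:cusp}
Let $F$ be a modular form with divisor $Z(c)$, and put $\varrho := 4 \{c, D\vartheta_e\}/\mathrm{area}(\Cb/\af)$. Then, as $\Im(\zeta) \to \infty$,
$$
\log |F_\ell(\zeta e + e')| = - \frac{\pi \varrho}{2}\, \Im(\zeta) + O(1).
$$
\end{lemma}

\begin{proof}
Suppose that $Q(x) > 0$, that $\langle e,x \rangle \neq 0$, and that $z \in x^\perp$. The projection of $e$ to $x^\perp$ has norm $-|\langle e,x \rangle|^2/Q(x)$, and its product with $z$ is $\langle e,z \rangle = i/2$.
The reverse Cauchy--Schwarz inequality for negative vectors gives $|Q(z)| \le Q(x)/(4 |\langle e,x \rangle|^2)$.
The right side is bounded as $x$ ranges over the vectors with $c(x) \neq 0$ and $\langle e,x \rangle \neq 0$.
So for large $R$, only vectors $x \in e^\perp$ contribute to the divisor of $F$ on the convex set $\mathcal{U} := \{\Im(\zeta) > |w|^2 + R\}$.

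For $x = \beta e + y$ with $\beta \in E$ and $0 \neq y \in \ell$, the hyperplane $x^\perp$ is given by $w = i \overline{\beta}/(2 \langle \lambda_1, y \rangle)$.
As $x$ runs through a coset of $\af e$, this point runs through a translate of a lattice of covolume $\mathrm{area}(\Cb/\af)/(4Q(x))$.
Only finitely many cosets occur, and their lattices are commensurable.
Hence the divisor of $F$ on $\mathcal{U}$ is the pullback of a doubly periodic divisor in the $w$-plane, whose degree per unit area is $\varrho$.
A product of normalized Weierstrass $\sigma$-functions gives a meromorphic function $\sigma(w)$ with this divisor, such that $|\sigma(w)| e^{-\pi \varrho |w|^2/2}$ is doubly periodic.
We can therefore write
$$
F = e^{h}\, e^{\pi i \varrho \zeta/2}\, \sigma(w)
$$
with $h$ holomorphic on $\mathcal{U}$.

The group $\Gamma$ contains a cocompact lattice $\Delta$ of the Heisenberg group fixing $e$, which acts by
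$$
(\zeta, w) \mapsto (\zeta + 2i \overline{w_0} w + i |w_0|^2 + t,\ w + w_0), \qquad w_0 \in \Cb,\ t \in \Rb .
$$
After shrinking $\Delta$, the function
$$
|e^{\pi i \varrho \zeta/2} \sigma(w)| = |\sigma(w)|\, e^{-\pi \varrho |w|^2/2}\, e^{\pi \varrho Q(z)/2}
$$
is $\Delta$-invariant, and so is $\Re(h)$. Thus $h \circ \gamma - h$ is constant for $\gamma \in \Delta$, and it vanishes on commutators.
Some commutator is a translation $\zeta \mapsto \zeta + t_0$ with $t_0 > 0$. Hence $h = \sum_{j \in \Zb} h_j(w) e^{2\pi i j \zeta/t_0}$ with entire functions $h_j$.
Each term with $j \neq 0$ is $\Delta$-invariant, so $|h_j(w)| e^{-2\pi j |w|^2/t_0}$ is doubly periodic and bounded. For $j < 0$, Liouville's theorem forces $h_j = 0$.
So $h(\zeta,0)$ is bounded as $\Im(\zeta) \to \infty$. Since $F_\ell$ is a nonzero constant times $e^{h(\zeta,0)} e^{\pi i \varrho \zeta/2}$, the lemma follows.
\end{proof}

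The constants in these two lemmas need not be evaluated, because modularity determines their total effect.

\begin{prop}
\label{prop:curve}
Let $n = 2$. If $F$ has weight $\kappa$ and divisor $Z(c)$, then $\{c, \Theta_\ell\} = -\kappa$ for every line $\ell$.
\end{prop}

\begin{proof}
Apply the valence formula to $F_\ell$ on the quotient of $\Bb_W$ by $\Gamma \cap \Gamma_0$. It states that the number of zeros, including the real orders at the cusps, is the weight times the hyperbolic area divided by $4\pi$.
The interior zeros are counted by \eqref{eq:restriction} and Lemma \ref{lemma:degree}.
For the cusps above a given cusp $e$ of $C$, apply Lemma \ref{lemma:cusp} to the forms $F \circ \gamma$ with $\gamma \in \Gamma_0$, which all have divisor $Z(c)$. The order at each such cusp is its width times $\varrho/4$, and these widths add up to $[\Gamma_0 : \Gamma \cap \Gamma_0]$ times the width of $e$ on $C$.
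After division by the area, we obtain
$$
\kappa + \{c,\theta_\ell\} = -b\, \{c_\ell, \Ec_K\} + \{c, D\vartheta\}.
$$
Here $b$ is a constant and $\vartheta$ is a linear combination of the $\vartheta_e$, both independent of $F$ and $c$. By \eqref{eq:adjoint}, this means that
\begin{equation}
\label{eq:G}
\{c, G\} = -\kappa, \qquad \text{where } G := (1-b)\theta_\ell + b\, \theta_\ell * \Ec_K - D\vartheta .
\end{equation}

The series $G$ is symmetric with constant term $\ef_0$. Applying \eqref{eq:G} to the Borcherds products of Theorem \ref{thm:product} gives $c_f(0,0) + \{c_f, G\} = 0$ for all $f$ in a spanning set of $\Mc_L^!$.
So $G \in \Mc_L$ by Theorem \ref{thm:duality}(ii). Therefore
$$
G - b\, \Theta_\ell = \phi_1 + D\phi_2, \qquad \phi_1 := (1-b) \theta_\ell, \quad \phi_2 := -\vartheta - 4\pi b\, \theta_\ell * \wf,
$$
has weight $3$, while the components of $\phi_1$ and $\phi_2$ have weight one on some $\Gamma(M')$ with $M \mid M'$.
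Take a matrix in $\Gamma(M')$ with bottom row $(M', d)$, and put $J = M'\tau + d$. Comparing the transformation laws gives
$$
J \phi_1(\tau) + \frac{M'}{2\pi i} J^2 \phi_2(\tau) = J^3 \phi_1(\tau).
$$
This holds for infinitely many $d$, so $\phi_1 = \phi_2 = 0$. Hence $b = 1$ and $G = \Theta_\ell$.
\end{proof}

\subsection{Removing the Regular Primes.}
We return to arbitrary $n \ge 2$. Fix $g \in \Sc_L$ and a line $\ell$.
For $0 \neq x \in \ell \cap L^\vee$, define the integral ideal $\cf(x)$ by $\Oc x = \cf(x) (\ell \cap L^\vee)$.
Then $Q(x) = m_\ell \Nm(\cf(x))$ for a constant $m_\ell \in \Qb_{>0}$, and $x \in \gf L^\vee$ if and only if $\gf \mid \cf(x)$. Put
$$
A(\cf) := \sum_{x \in \ell \cap L^\vee,\ \cf(x) = \cf} \alpha_g(x).
$$
An ideal is \emph{$Y$-smooth} if all prime factors of its norm are at most $Y$, and \emph{$Y$-rough} if they all exceed $Y$. Let $\cf_Y$ be the $Y$-smooth part of $\cf$.
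For $n \ge 3$ the series $\sum A(\cf)$ converges absolutely. The next lemma is a substitute for absolute convergence that also covers $n = 2$.

\begin{lemma}
\label{lemma:euler}
There are a finite decomposition $A = \sum_i A_i$ with $A_i(\cf) \ll \Nm(\cf)^{-1/2}$, a bound $Y_0$, and numbers $P_i(Y)$ tending to $1$ as $Y \to \infty$, with the following property. For every $Y \ge Y_0$ and every set $\mathcal{B}$ of $Y$-smooth ideals,
$$
\lim_{s \to 0^+} \sum_{\cf_Y \in \mathcal{B}} A(\cf)\, \Nm(\cf)^{-s} = \sum_i P_i(Y) \sum_{\bfr \in \mathcal{B}} A_i(\bfr),
$$
and the sums over $\bfr$ converge absolutely.
\end{lemma}

\begin{proof}
Take $Y_0$ large, and in particular larger than the primes occurring in $M$, in $m_\ell$ and in the discriminant of $E$. Let $\bfr$ be $Y_0$-smooth and $\gf$ be $Y_0$-rough.
For $\mu \in L^\vee/L$, the number of $x \in \ell \cap \mu$ with $\cf(x) = \bfr\gf$ is at most $6$.
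It depends on $\gf$ only through its ray class modulo $M$. Indeed, if $\beta \equiv 1 \bmod^{\times} M$ and $x, \beta x \in L^\vee$, then $\beta x \equiv x \bmod L$, because $M L^\vee \subset L$.
Expand this number in ray class characters $\chi$, and insert \eqref{eq:newforms}.
The multiplicativity of $a_\varphi$ gives $A = \sum_i A_i$, with $i = (\varphi,\chi)$ and
\begin{equation}
\label{eq:factor}
A_i(\bfr\gf) = A_i(\bfr)\, \psi_i(\gf), \qquad \psi_i(\gf) := \chi(\gf)\, a_\varphi(\Nm(\gf))\, \Nm(\gf)^{-n}.
\end{equation}
The bound on $A_i$ follows from \eqref{eq:deligne}, and it gives absolute convergence over $Y$-smooth ideals.
Since $\psi_i$ is multiplicative on ideals of coprime norms, \eqref{eq:factor} also holds for $Y$-smooth $\bfr$ and $Y$-rough $\gf$ when $Y \ge Y_0$.

It remains to show that $P_i(Y) := \lim_{s \to 0^+} \sum_{\gf} \psi_i(\gf) \Nm(\gf)^{-s}$, with the sum over $Y$-rough $\gf$, exists and tends to $1$. Uniformly for $s \ge 0$, the Euler factor at $p > Y$ is
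$$
1 + x_p\, p^{-n/2 - s} + O(p^{-2}), \qquad x_p := a_\varphi(p)\, p^{-n/2} \sum_{\Nm(\pf) = p} \chi(\pf),
$$
and $|x_p| \le 4$. Taking logarithms and using Abel's theorem for Dirichlet series, we are reduced to the convergence of $\sum_p x_p\, p^{-n/2}$. This is clear for $n \ge 3$.

For $n = 2$, let $L(s)$ be the Rankin--Selberg $L$-function of $\varphi$ and the weight one form induced from $\chi$, in the unitary normalization and without the primes up to $Y_0$.
As $\varphi$ is a cusp form of weight $3$, the function $L(s)$ has no pole on $\Re(s) \ge 1$. It has no zero there by \cite{JS76} and \cite[Theorem 5.2]{Sh81}.
The series $\sum_{p > Y_0} x_p p^{-s}$ differs from $\log L(s)$ by a function holomorphic for $\Re(s) > 1/2$. So it extends holomorphically to a neighbourhood of $\Re(s) \ge 1$.
By Ingham's theorem \cite{Ne80}, a Dirichlet series with bounded coefficients and with this property converges at $s = 1$.
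\end{proof}

\begin{prop}
\label{prop:sieve}
Let $g \in \Sc_L$, and suppose that $\Pi_g(\ell)$ is independent of the line $\ell$.
\begin{enumerate}[(i)]
\item We have $\Pi_g(\ell) = 0$ for all $\ell$.
\item Let $\Sigma$ be a finite set of primes containing all those that are not regular, and let $U \subset E^\times$ be the group of elements that are units outside $\Sigma$. For every $x \in V$ with $Q(x) > 0$,
\begin{equation}
\label{eq:infinite}
\sum_{u \in U} \alpha_g(ux) = 0,
\end{equation}
and the sum converges absolutely.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi$ be the common value, and fix $\ell$. By Lemma \ref{lemma:move}, every ideal $\gf$ prime to $\Sigma$ satisfies
\begin{equation}
\label{eq:divisible}
\lim_{s \to 0^+} \sum_{\gf \mid \cf} A(\cf)\, \Nm(\cf)^{-s} = \Pi_g(\ell_1) = \Pi .
\end{equation}
Take $\gf = p^j \Oc$ with $p \notin \Sigma$, and fix $Y \ge \max(p, Y_0)$. By Lemma \ref{lemma:euler}, the left side is $\sum_i P_i(Y) \sum_{p^j \mid \bfr} A_i(\bfr)$, where $\bfr$ is $Y$-smooth. This tends to $0$ as $j \to \infty$, which proves (i).

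For (ii), we may assume that $x \in L^\vee$, since all terms vanish unless $Ux$ meets $L^\vee$. Take $\ell = Ex$, and let $\gf_0$ be the part of $\cf(x)$ prime to $\Sigma$.
Let $\mathcal{B}$ be the set of ideals whose part prime to $\Sigma$ is $\gf_0$. Then $Ux \cap L^\vee$ consists of the $y \in \ell \cap L^\vee$ with $\cf(y) \in \mathcal{B}$. So the sum in \eqref{eq:infinite} converges absolutely by \eqref{eq:deligne}, and it equals $\sum_{\bfr \in \mathcal{B}} A(\bfr)$.

Take $Y \ge Y_0$ so large that the ideals in $\mathcal{B}$ are $Y$-smooth.
Apply \eqref{eq:divisible} to $\gf = \gf_0 \mathfrak{h}$, where $\mathfrak{h}$ runs over the finitely many squarefree $Y$-smooth ideals prime to $\Sigma$, and sum against the M\"obius function of $\mathfrak{h}$.
This isolates the condition $\cf_Y \in \mathcal{B}$. By Lemma \ref{lemma:euler}, we get $\sum_i P_i(Y) \sum_{\bfr \in \mathcal{B}} A_i(\bfr) = 0$. Now let $Y \to \infty$.
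\end{proof}

\subsection{Truncation.}
Equation \eqref{eq:infinite} says that the numbers $a_g(m,\mu) m^{-n}$ define infinite linear relations among Heegner divisors. A form in $\Sc_L^+$ is orthogonal to all finite relations. We now show that these two properties are incompatible.

\begin{prop}
\label{prop:truncate}
Suppose that $L$ has no exceptional prime. If $g \in \Sc_L^+$ and $\Pi_g(\ell) = 0$ for all lines $\ell$, then $g = 0$.
\end{prop}

\begin{proof}
Let $\Sigma$ consist of the primes that are not regular, together with one inert prime so that $\Sigma$ is nonempty. Then \eqref{eq:deep} holds for all $p \in \Sigma$, and \eqref{eq:infinite} holds for $g$.
Let $T$ be the set of prime ideals above $\Sigma$. For $\pf \in T$ above $p$, choose a generator $\varpi_\pf \in U$ of $\pf^{h_p}$. For $u \in U$, put $\hgt(u) := \max_{\pf \in T} \mathrm{ord}_\pf(u)$.

Fix $m \in \Qb_{>0}$ and write $m_u := \Nm(u) m$. We extend $a_g$ by zero outside $I_L$.
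Let $\Fc_u$ be the space of functions on $V$ that are supported on $u^{-1} L^\vee$ and invariant under $u^{-1} L$. Define $\phi_u \in \Fc_u$ and a linear form $\Lambda_u$ on $\Fc_u$ by
$$
\phi_u(u^{-1}\mu) := a_g(m_u,\mu)\, m_u^{-n}, \qquad
\Lambda_u(\psi) := \sum_{\mu \in L^\vee/L} \psi(u^{-1}\mu)\, \overline{a_g(m_u,\mu)} .
$$
By \eqref{eq:infinite}, we have $\sum_u \phi_u = 0$ on $\Omega_m(\Qb)$. If $M m_u \notin \Zb$, then $\phi_u = 0$, $\Lambda_u = 0$, and every function in $\Fc_u$ vanishes on $\Omega_m(\Qb)$. Put
$$
\omega(u) := \Lambda_u(\phi_u) = m_u^{-n} \sum_\mu |a_g(m_u,\mu)|^2, \qquad \omega_i := \sum_{\hgt(u) = i} \omega(u).
$$
The conditions $\hgt(u) \le i$ and $M m_u \in \Zb$ imply $\mathrm{ord}_\pf(u) \ll 1 + |i|$ for all $\pf \in T$. So they are met by finitely many $u$, whose number grows polynomially in $i$, and by none if $i$ is very negative.
By \eqref{eq:deligne}, the $\omega_i$ also grow at most polynomially. We will show that they all vanish.

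\emph{Step 1: finite relations.}
Suppose that finitely many $\psi_u \in \Fc_u$ satisfy $\sum_u \psi_u = 0$ on $\Omega_m(\Qb)$. Summing over the $\mu$ with $(m_u,\mu) \in I_L$, we get
$$
\sum_u \sum_\mu \overline{\psi_u(u^{-1}\mu)}\, Z(m_u,\mu) = \sum_{x \in \Omega_m(\Qb)} \sum_u \overline{\psi_u(x)}\; x^\perp = 0 .
$$
Since $g \in \Sc_L^+$, it follows that $\sum_u \Lambda_u(\psi_u) = 0$.

\emph{Step 2: cutting off.}
Fix $j \in \Zb$. Let $B \subset V$ be the group of vectors that lie in $\pf^{-j} L$ locally at each $\pf \in T$, and let $\mathbf{1}_B$ be its characteristic function.
For $u \in U$, put $u^* := u \prod_\pf \varpi_\pf^{-i_\pf}$, where the integers $i_\pf \ge 0$ are minimal subject to $\hgt(u^*) \le j$. We claim that
$$
\mathbf{1}_B\, \phi_u \in \Fc_{u^*}.
$$
The invariance holds because $(u^*)^{-1} L \subset u^{-1} L \cap B$.
For the support, we need $B \cap u^{-1} L^\vee \subset (u^*)^{-1} L^\vee$, which only has to be checked at those $\pf$ with $i_\pf > 0$.
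There $\mathrm{ord}_\pf(u^*) \ge j - h_p + 1$. By \eqref{eq:deep}, we get $\pf^{-j} L \subset \pf^{-j + h_p - 1} L^\vee \subset (u^*)^{-1} L^\vee$ locally at $\pf$. This proves the claim.

For $t \in U$ with $\hgt(t) \le j$, let $\psi_t := \sum_{u^* = t} \mathbf{1}_B \phi_u \in \Fc_t$. This converges absolutely by \eqref{eq:deligne}, since $u/t$ runs over monomials in the $\varpi_\pf$.
The sum of the $\psi_t$ vanishes on $\Omega_m(\Qb)$, and only the finitely many $t$ with $M m_t \in \Zb$ matter. Step 1 gives
\begin{equation}
\label{eq:cutoff}
\sum_{u \in U} \Lambda_{u^*}(\mathbf{1}_B\, \phi_u) = 0 .
\end{equation}

\emph{Step 3: the boundary terms.}
Choose an integer $d \ge \max_{p \in \Sigma} h_p$ such that $\pf^d L^\vee \subset L$ locally at each $\pf \in T$.
If $\hgt(u) \le j - d$, then $u^* = u$ and $u^{-1} L^\vee \subset B$, so the term of \eqref{eq:cutoff} equals $\omega(u)$.
If $\hgt(u) > j - d$, then $j - d < \hgt(u^*) \le j$. Since $\sup |\phi_u| \le \omega(u)^{1/2} m_u^{-n/2}$, the Cauchy--Schwarz inequality bounds the term by
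$$
|L^\vee/L|^{1/2}\, \frac{\omega(u)^{1/2}\, \omega(u^*)^{1/2}}{\Nm(u/u^*)^{n/2}}
\le |L^\vee/L|^{1/2}\, \frac{\omega(u) + \omega(u^*)}{\Nm(u/u^*)} .
$$
We have $\Nm(u/u^*) \ge 2^{\hgt(u) - j}$, and $\sum_{u^* = t} \Nm(u/t)^{-1} \le 2^{|T|}$ for each $t$. So \eqref{eq:cutoff} implies
$$
\sum_{i \le j - d} \omega_i \le C_0 \sum_{i > j - d} 2^{j - i}\, \omega_i,
$$
with $C_0$ independent of $j$. Multiply by $y^j$ with $\frac12 < y < 1$, and sum over $j \in \Zb$. This gives
$$
\frac{y^d}{1 - y} \sum_i \omega_i\, y^i \le C_0 \Big( \sum_{k < d} (2y)^k \Big) \sum_i \omega_i\, y^i,
$$
where all series converge. As $y \to 1$, the first factor on the left is unbounded, while the factor in parentheses stays bounded. Hence all $\omega_i$ vanish.
In particular $\omega(1) = 0$, so $a_g(m,\mu) = 0$ for all $\mu$. Since $m$ was arbitrary, $g = 0$.
\end{proof}

\section{Proof.}
\label{sec:proof}

We first extend Proposition \ref{prop:curve} to all dimensions. No condition on the lattice is needed for this.

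\begin{prop}
\label{prop:weight}
Let $n \ge 2$, and let $F$ be a modular form of weight $\kappa$ with divisor $Z(c)$. Then, for every line $\ell$,
$$
\{c, \Theta_\ell\} = \{c, \Ec_L\} = -\kappa .
$$
\end{prop}

\begin{proof}
We use induction on $n$. For $n = 2$, the identity $\{c,\Theta_\ell\} = -\kappa$ is Proposition \ref{prop:curve}.
For $n \ge 3$, the induction hypothesis for $F_\ell$ and \eqref{eq:restriction} give $\{c_\ell, \Ec_K\} = -\kappa - \{c,\theta_\ell\}$. By \eqref{eq:adjoint}, this is the same identity.

Now let $g \in \Sc_L$ be the form with $\{c,g'\} = \langle g', g \rangle_{\Pet}$ for all $g' \in \Sc_L$.
Since $\Theta_\ell - \Ec_L$ is a cusp form and $\Ec_L$ is orthogonal to $g$, we have
$$
\langle \Theta_\ell, g \rangle_{\Pet} = \{c, \Theta_\ell - \Ec_L\} = -\kappa - \{c,\Ec_L\}.
$$
The right side is independent of $\ell$. By Lemma \ref{lemma:unfold} and Proposition \ref{prop:sieve}(i), it is zero.
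\end{proof}

\begin{prop}
\label{prop:span}
If $L$ has no exceptional prime, then the forms $\Theta_\ell - \Ec_L$ span $\Sc_L^+$.
\end{prop}

\begin{proof}
Proposition \ref{prop:weight}, applied to $F = 1$ and an arbitrary relation $c$, shows that $\Theta_\ell - \Ec_L \in \Sc_L^+$.
A form $g \in \Sc_L^+$ orthogonal to all of these has $\Pi_g(\ell) = 0$ for every $\ell$, by Lemma \ref{lemma:unfold}. It vanishes by Proposition \ref{prop:truncate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The lattice $L_1 = N_L L$ satisfies $L_1 \subset N_L^2 L_1^\vee$, and it agrees with $L$ at the primes not dividing $N_L$. So it has no exceptional prime.
Every Heegner divisor of $L$ is a sum of Heegner divisors of $L_1$. We may therefore assume that $L$ has no exceptional prime.

Let $Z(c)$ be the divisor of $F$. By Propositions \ref{prop:weight} and \ref{prop:span}, the linear form $\{c,\cdot\}$ vanishes on $\Sc_L^+$.
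By the definition of $\Sc_L^+$, and since $\Sc_L$ is finite dimensional with a rational basis, there is a relation $c_0 \in \Pc_L$ such that $c - c_0$ annihilates $\Sc_L$.
Symmetrizing $c - c_0$ changes neither this property nor the divisor.
Theorems \ref{thm:duality}(i) and \ref{thm:product} now give an integer $r \ge 1$ and a Borcherds product $\Psi(f)$ with divisor $r Z(c)$.

The quotient $\Phi := F^r/\Psi(f)$ has no zeros or poles. It has weight zero, by Proposition \ref{prop:weight} with $c = 0$. We show that it is constant.
Let $z_0 \in V$ have negative norm, and let $p$ be an inert prime.
If $y \in V$ is orthogonal to $z_0$ and $\mathrm{ord}_p(Q(y) Q(z_0))$ is odd, then $W = E z_0 + E y$ is anisotropic of signature $(1,1)$.
Its stabilizer in any subgroup of finite index of $\Ug(L)$ acts cocompactly on $\Bb_W$, so $\Phi$ is constant on $\Bb_W$ by the maximum principle.
The space $z_0^\perp$ has dimension at least two, so it represents every element of $\Qb_p^\times$ over $\Qb_p$. By weak approximation, such vectors $y$ are dense in $z_0^\perp \otimes \Rb$.
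Hence $d\Phi$ vanishes at $z_0$. These points are dense in $\Bb$, so $\Phi$ is constant.

(ii) By (i), it suffices to write the divisor of $F$ as a combination of Heegner divisors of some lattice $NL$.
We may assume that $\Gamma = \SU(V)(\Qb) \cap \Kc$ for a compact open subgroup $\Kc = \prod_p \Kc_p$ of $\SU(V)(\Af)$.
The group $\Gamma$ acts cocompactly on the complement of a disjoint union of horoballs. No hyperplane lies inside a horoball, because $n \ge 2$. As the divisor of $F$ is locally finite, it therefore consists of finitely many $\Gamma$-orbits of hyperplanes.
So it is enough to treat the divisor $\sum_{y \in \Gamma x} y^\perp$ for one vector $x$ of norm $m > 0$.

We claim that $\Gamma x = \Omega_m(\Qb) \cap \Kc x$. Suppose that $y = kx$ is rational, with $k \in \Kc$. By Witt's theorem, $y = \gamma x$ for some $\gamma \in \SU(V)(\Qb)$, and then $\gamma^{-1} k \in \SU(x^\perp)(\Af)$.
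The space $x^\perp$ is indefinite, so strong approximation gives $\gamma^{-1} k = \gamma' k'$ with $\gamma' \in \SU(x^\perp)(\Qb)$ and $k' \in \Kc$. Then $\gamma\gamma' \in \Gamma$ maps $x$ to $y$, which proves the claim.

The orbit $\Kc_p x$ is compact and open in $\Omega_m(\Qb_p)$, and it equals $\Omega_m(\Qb_p) \cap L_p$ for almost all $p$.
For sufficiently divisible $N$, the set $\Kc x$ is therefore the intersection of $\Omega_m(\Af)$ with a finite disjoint union of cosets $\mu_i + NL \otimes \widehat{\Zb}$, where $\mu_i \in (NL)^\vee$.
Hence $\sum_{y \in \Gamma x} y^\perp = \sum_i Z(m,\mu_i)$ for the lattice $NL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pic}]
(i) Suppose that $Z(c) - \kappa \Lc$ has trivial class in $H^2(X,\Qb)$. Let $\overline{X}$ be a smooth projective compactification of $X$.
The kernel of $H^2(\overline{X},\Qb) \to H^2(X,\Qb)$ is spanned by the boundary divisors. So a multiple of $Z(c) - \kappa\Lc$ is the restriction of an element of $\Pic^0(\overline{X})$, which is a unitary flat bundle.
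After scaling $c$ and $\kappa$, we thus obtain a modular form $F$ for $\Gamma$ of weight $\kappa$ with divisor $Z(c)$.
By Theorems \ref{thm:main} and \ref{thm:product}, its character has finite order.
A power of $F$ is then a meromorphic section of a power of $\Lc$. It is algebraic, because the boundary of the Baily--Borel compactification has codimension $n \ge 2$. Hence $Z(c) - \kappa\Lc = 0$ in $\Pic(X) \otimes \Qb$.

(ii) If $Z(c) = \kappa\Lc$ in $\Pic(X) \otimes \Qb$, then Propositions \ref{prop:weight} and \ref{prop:span} show that $\kappa = -\{c,\Ec_L\}$ and that $c$ annihilates $\Sc_L^+$. In particular $\Lc \neq 0$.
Conversely, if $c$ annihilates $\Sc_L^+$, then the proof of Theorem \ref{thm:main} gives a Borcherds product whose divisor is a positive multiple of $Z(c)$.
Since $\Sc_L^+$ has a rational basis, $\Pic^{\mathrm{sp}}/\Qb\Lc$ is dual to the rational span of this basis.

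(iii) The relations $Z(m,u\mu) = Z(m,\mu)$ for $u \in \Oc^\times$ show that forms in $\Sc_L^+$ are invariant.
By Lemma \ref{lemma:regular}, every prime is regular, and no prime satisfies \eqref{eq:exceptional}.
Let $g$ be an invariant form orthogonal to $\Sc_L^+$. Then $\Pi_g$ vanishes by Proposition \ref{prop:span}, and \eqref{eq:infinite} with $\Sigma = \emptyset$ gives $\alpha_g = 0$.
By regularity and strong approximation, every index in $I_L$ is represented by a vector of $L^\vee$. So $g = 0$.
\end{proof}

\end{document}
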